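# Permanently Trapped Rings at Small and Large Eccentricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study free particles scattered by a hard disk of radius $d$ that moves on a Kepler ellipse of eccentricity $\varepsilon$, the billiard used by Benet and Merlo to illustrate the occurrence of narrow rings. Earlier evidence of trapping in the eccentric case was numerical and concerned very small $\varepsilon$. We prove that the particles trapped for all time form a set of positive measure on an open and dense subset of the whole range $0\le\varepsilon<1$, $0<d<1-\varepsilon^2$. For every radius, this subset contains all sufficiently small eccentricities. Near the circular case the invariant tori surround the radial collision orbits. Elsewhere they surround slow, totally elliptic periodic orbits that follow polygons inscribed in the inner envelope of the disk. For generic parameters, infinitely many such orbits coexist.

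## I. Introduction

The narrow rings of Uranus and Saturn need a confinement mechanism, and the classical one relies on shepherd moons and dissipation [1]. The scattering approach [3,4] offers a Hamiltonian alternative, in which a ring is what remains of an ensemble of independent particles once the others have escaped. For this to work, the trapped orbits must have positive measure.

The basic example is a hard disk on a Kepler orbit [2]. For circular motion there are radial collision orbits whose linear stability is known explicitly [3,4]. For eccentric motion the Jacobi integral is lost, and invariant tori no longer divide phase space. Benet and Merlo [4] found numerically that a ring survives at $\varepsilon=0.00165$, and inferred a trapped set of positive measure from the escape statistics.

Later work treated the periodic orbits for small $\varepsilon$ [5], and the strands, gaps and arcs of the ring for eccentricities up to about $0.0017$ [6–8]. In [6,8], confinement for $\varepsilon>0$ is asserted in the sense of effective stability, that is, for long but possibly finite times. For $\varepsilon=0$, Ref. [8] appeals to the KAM theorem, subject to a nonzero twist coefficient. To our knowledge, permanent trapping of a set of positive measure had not been proved for any $\varepsilon>0$, and no stable motion was known at large eccentricity.

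Take the semi-major axis to be 1 and let

$$\Pi=\{(\varepsilon,d):\ 0\le\varepsilon<1,\ \ 0<d<1-\varepsilon^2\}.$$

The bound on $d$ is the least radius of curvature of the ellipse. In particular, $\Pi$ includes every disk that never reaches the focus. An orbit is *trapped* if it is bounded and collides infinitely often in both directions of time.

**Theorem.** *The trapped initial conditions have positive Lebesgue measure for all parameters in an open dense subset of $\Pi$ that contains the segment $\varepsilon=0$. More precisely:*

*(a) Every point $(0,d)$, $0<d<1$, has a neighborhood in $\Pi$ in which invariant tori of positive total measure lie near the stable radial orbits of the $n=0$ ring of [4].*

*(b) On an open dense subset of $\Pi$ there is a totally elliptic periodic orbit, every neighborhood of which contains invariant tori of positive total measure.*

*(c) On a dense $G_\delta$ subset of $\Pi$ there are infinitely many such periodic orbits, with unbounded flight times.*

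Part (a) proves the persistence at small eccentricity claimed in [4]. Parts (b) and (c) show that trapping does not stop at any threshold $\varepsilon<1$.

Several of our tools are classical. Reading multipliers from the Hessian of the action is Hill's method [9]. The divergence of twist coefficients at third-order resonances is known [10]. The search for stability near degenerate generating orbits goes back to Hitzl and Hénon [11]. Elliptic orbits are known to be abundant in other conservative families, through homoclinic tangencies and related mechanisms [12]. The new ingredient here is an explicit family of degenerate polygons that can be unfolded using only $\varepsilon$ and $d$.

Section II defines the model and gives a criterion for nonzero twist. Section III proves (a), and Section IV proves (b) and (c). Section V discusses the resulting rings and what remains open.

## II. The toy model

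The center $X_d(t)$ of the disk moves counterclockwise on a Kepler ellipse with period $2\pi$. The particle moves freely and is reflected specularly in the instantaneous rest frame of the disk. A collision is a point $z=(t,q)$ of the surface $\Sigma=\{|q-X_d(t)|=d\}$. The flight from $z$ to $z'$ has velocity $v=(q'-q)/(t'-t)$ and action

$$L(z,z')=\frac{|q'-q|^2}{2(t'-t)}. \tag{1}$$

The equations

$$\partial_2L(z_{k-1},z_k)+\partial_1L(z_k,z_{k+1})=0 \tag{2}$$

say that the form $v\cdot dq-\tfrac12|v|^2dt$, restricted to $\Sigma$, is unchanged at $z_k$. Equivalently, both $|v-\dot X_d|$ and the component of $v$ tangent to the disk are unchanged. If $v$ itself changes, this is the reflection law.

Call a solution of (2) *admissible* if no collision is grazing and each flight meets the disk only at its ends. This is an open condition for periodic solutions. On tangent vectors $(\hat t,\hat q)$ and $(\hat t',\hat q')$, the mixed derivative of $L$ is

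$$-\frac{(\hat q-v\hat t)\cdot(\hat q'-v\hat t')}{t'-t},$$

which is nondegenerate at non-grazing collisions. Near an admissible orbit, $L$ therefore generates an analytic, exact symplectic collision map in four dimensions. A set of positive measure for this map sweeps out a set of positive measure in the extended phase space. By Fubini's and Liouville's theorems, it does so at each fixed time as well.

We use the KAM theorem in its standard small-twist form [13].

**KAM theorem.** *Let $\mathsf B$ be an invertible symmetric $2\times2$ matrix and $\mathcal D\subset\mathbb R^2$ a disk. Consider an exact symplectic map*

$$(\theta,I)\mapsto(\theta+\omega+s\mathsf BI+sR_1,\ I+sR_2),\qquad 0<s\le1. \tag{3}$$

*If $R_1,R_2$ are real analytic and small enough on a fixed complex neighborhood of $\mathbb T^2\times\mathcal D$, then invariant tori fill a set of positive measure. The required smallness does not depend on $s$.*

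Suppose an admissible periodic orbit has multipliers $e^{\pm i\omega_1},e^{\pm i\omega_2}$ with no resonance of order at most four. The Birkhoff normal form of its return map then has frequencies $\omega+\mathsf BI$. We call it a *twist orbit* if $\det\mathsf B\neq0$. Scaling the actions by $s$ gives (3) with $R_j=O(s^{1/2})$. Every neighborhood of a twist orbit thus contains tori of positive total measure. Twist orbits persist under small changes of $(\varepsilon,d)$.

The next lemma reduces the twist condition to a single cubic coefficient. A *Jacobi field with multiplier* $\lambda$ along an orbit of period $m$ is a nonzero complex solution of the linearization of (2) with $U_{k+m}=\lambda U_k$.

**Lemma 1.** *Consider an analytic family of $m$-periodic orbits of discrete Lagrangians with nondegenerate mixed derivatives. Suppose that one member has either*

- *one degree of freedom and multipliers $\lambda^{\pm1}$, where $\lambda=e^{2\pi i/3}$, or*
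- *two degrees of freedom and multipliers $\lambda^{\pm1},\lambda^{\pm2}$, where $|\lambda|=1$ and $\lambda$ is not a root of unity.*

*Let $U,U'$ be its Jacobi fields with multipliers $\lambda,\lambda^{-2}$, and assume*

$$\mathcal K=\sum_{k=1}^mD^3L(z_k,z_{k+1})[U',U,U]\ne0. \tag{4}$$

*Then $|\det\mathsf B|\to\infty$ as this member is approached through members for which the third-order resonance is broken.*

*Proof.* Take complex canonical coordinates $\zeta_j$, with $I_j=|\zeta_j|^2$, in which the linear part $R$ of the return map $f$ is diagonal. Remove the nonresonant cubic terms. Up to terms of order four, $f$ is then $R$ composed with the time-one map of a Hamiltonian $h_3+h_4$, where

$$h_3=c\mathcal M+\bar c\bar{\mathcal M},\qquad \mathcal M=\zeta_1^3,\quad\zeta_1^2\zeta_2\quad\text{or}\quad\zeta_1^2\bar\zeta_2 .$$

All coefficients are analytic along the family. We have $\mathcal M\circ R=e^{i\vartheta}\mathcal M$, with $\vartheta=0$ at the resonance.

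Suppose $c=0$ at the resonant member. Then $f$ has no quadratic terms, so there is a complex curve $Z(\xi)$ with $f(Z(\xi))=Z(\lambda\xi)+O(\xi^3)$. Its orbit has the form $z_k+\xi U_k+\xi^2Y_k+O(\xi^3)$, where $Y_{k+m}=\lambda^2Y_k$. Pair the $\xi^2$ term of (2) with $U'_k$ and sum over a period. This gives

$$\sum_{k=1}^mD^2L[U',Y]+\tfrac12\mathcal K=0.$$

The summands are $m$-periodic and $U'$ is a Jacobi field, so the sum vanishes after collecting the coefficient of each $Y_k$. This contradicts (4). Hence $c\ne0$.

For $\vartheta\ne0$, the term $h_3$ is removed by the generator $g_3=c\mathcal M/(e^{i\vartheta}-1)+\text{c.c.}$ Up to the sign convention for the bracket, this adds to $h_4$ the term

$$\tfrac12\{h_3,g_3\}=\pm\tfrac12|c|^2\cot(\vartheta/2)\,\mathcal N(I).$$

Here $\mathcal N=9I_1^2$ in the first case and $\mathcal N=4I_1I_2\pm I_1^2$ in the second. The Hessian of $\mathcal N$ is invertible, and the average of $h_4$ stays bounded. The claim follows. ∎

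## III. Occurrence of rings: The nearly circular case

Let $\varepsilon=0$ and $0<d<1$. Near the innermost point of the disk, write $q=re^{i\theta}$ and $t=\theta+\sigma$. Then

$$r=\cos\sigma-\sqrt{d^2-\sin^2\sigma}=(1-d)\Big(1+\frac{\sigma^2}{2d}\Big)+O(\sigma^4).$$

With $x=\theta'-\theta$ and $y=\sigma'-\sigma$, the action is

$$\frac{L}{(1-d)^2}=\frac{1-\cos x}{x+y}\Big(1+\frac{\sigma^2+\sigma'^2}{2d}\Big)+O_4(\sigma,\sigma'). \tag{5}$$

The momentum $p=\partial_xL$ is conserved; it is minus the Jacobi integral. The radial orbits are $\sigma=0$, $x=\tau$. They are admissible, being chords of the circle $r=1-d$. We take $\pi<\tau<2\pi$, which contains the $n=0$ ring, and set

$$u=\cot(\tau/2)<0,\qquad a=2-\tau u .$$

Substitute $x=\tau+\ell y$ and put $\kappa=(\ell+1)/\tau$. The first factor in (5), divided by its value at $y=0$, is $1+c_1y+c_2y^2+c_3y^3+\cdots$, where

$$c_1=u\ell-\kappa,\qquad c_2=\frac{(a\ell+2)^2-\tau^2\ell^2}{4\tau^2},\qquad c_3=-\frac{u\ell^3}{6}-\kappa c_2 .$$

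For $a>\tau$ we have $dp/d\tau>0$, since this derivative is a positive multiple of the coefficient of $\ell^2$ in $c_2$. We can then eliminate $x$ at fixed $p$ by taking the critical value of $L-px$. To first order the critical point is $x=\tau+\ell y$ with $\partial c_2/\partial\ell=0$, so

$$\ell=-\frac{2a}{a^2-\tau^2},\qquad c_2=-\frac1{a^2-\tau^2}.$$

Second-order corrections to $x$ affect the critical value only at fourth order. Dropping constants, a constant factor and a multiple of the total difference $y$, we obtain the reduced Lagrangian

$$c_2y^2+\frac{\sigma^2+\sigma'^2}{2d}+c_3y^3+c_1y\,\frac{\sigma^2+\sigma'^2}{2d}+O_4 . \tag{6}$$

Its multipliers $e^{\pm i\eta}$ satisfy

$$2-2\cos\eta=\frac{a^2-\tau^2}{d}, \tag{7}$$

which is the trace formula of [4]. The function $a-\tau$ has derivative $|u|-1+\tau(1+u^2)/2>0$ and runs from $2-\pi$ to $+\infty$. The function $a+\tau$ is positive and increasing. There is therefore exactly one stability interval, and on it the right side of (7) increases from 0 to 4.

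We apply Lemma 1 at the point where $a^2-\tau^2=3d$. For $\sigma=1$ and $\sigma'=e^{2\pi i/3}$ we have $\sigma^2+\sigma'^2=y^2/3$. Using $c_2=-1/(3d)$, we find

$$\frac{\mathcal K}{y^3}=6c_3+\frac{c_1}{d}=-u\ell\Big(\ell^2-\frac1d\Big)+\frac\kappa d. \tag{8}$$

Since $a>\tau>\pi$, we have $\ell=-2a/(3d)<-2/d$. Hence $u\ell>0$, $\ell^2>1/d$ and $\kappa<0$, so (8) is negative. The Birkhoff coefficient $\beta$ of the reduced map is meromorphic in $\tau$ on the stability interval. By Lemma 1 it has a pole at this point.

Now restore the pair $(\theta,p)$. A $p$-dependent canonical change of the reduced variables lifts to a symplectic change in four dimensions, with a shift of $\theta$. Away from the resonances of orders three and four, the collision map thus has a normal form with frequencies

$$\big(\tau(p)+\eta'(p)I+O(I^2),\ \ \eta(p)+\beta(p)I\big).$$

Its twist determinant at $I=0$ is

$$\det\mathsf B=\tau'(p)\,\beta(p)-\eta'(p)^2 .$$

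Since $\tau'\ne0$, this meromorphic function has a pole, and so its zeros are isolated.

Choose any $p_0$ in the stability interval outside these zeros and resonances. Scaling $p-p_0$ and $I$ by $s$ gives (3) with $R_j=O(s^{1/2})$. Fix $s$ so that the remainders are below half the KAM threshold. Identify the surfaces $\Sigma$ for different parameters by the time and the normal direction. The collision map is then exact symplectic and analytic in $(\varepsilon,d)$. The remainders therefore stay below the threshold for all nearby parameters. This proves part (a). ∎

## IV. Rings in the elliptic case

At large eccentricity the radial orbits are no longer available. We use instead slow particles, which cross the region enclosed by the path of the disk while the disk makes many revolutions. We first study their limiting polygons and then recover true orbits.

### Limiting polygons

Put $b=\sqrt{1-\varepsilon^2}$ and use the parameters $\mu=(b,d)$, with $0<d<b^2<1$. Place the origin at the center of the ellipse. Let

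$$\nu=(\cos\psi,\sin\psi),\qquad T=\nu',\qquad h_0=\sqrt{\cos^2\psi+b^2\sin^2\psi}.$$

The point of the ellipse with outer normal $\nu$ is $E=h_0\nu+h_0'T$. It satisfies $E'=r_0T$, where $r_0=b^2/h_0^3\ge b^2$.

The inner envelope $\Gamma$ of the disks is $P=E-d\nu$. It is strictly convex, with support function $h=h_0-d$ and radius of curvature $r=r_0-d>0$. The disk never meets the interior of $\Gamma$, because every interior point $X$ satisfies $(E-X)\cdot\nu>d$ for all $\psi$.

A *polygon* is a sequence of angles with $\psi_{k+m}-\psi_k$ equal to a fixed multiple of $2\pi$. Its steps $\Delta_k=\psi_{k+1}-\psi_k$ will lie in $(0,\pi/2]$. A subscript $k$ denotes evaluation at $\psi_k$. Given positive $m$-periodic weights $w_k$, define

$$F=\frac12\sum_{k=1}^mw_k|P_{k+1}-P_k|^2,\qquad V_k=w_k(P_{k+1}-P_k).$$

Then $\partial F/\partial\psi_k=r_kT_k\cdot(V_{k-1}-V_k)$. At a critical point, strict convexity makes $V_{k-1}-V_k$ a positive multiple of $\nu_k$. The Hessian $H$ of $F$ is cyclic tridiagonal, with off-diagonal entries

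$$\gamma_k=-w_kr_kr_{k+1}\cos\Delta_k . \tag{9}$$

We call a weighted polygon *marginal* if:

1. $\nabla F=0$, $\gamma_m=0$ and $\det H=0$;
2. at fixed weights, these $m+2$ functions have an invertible Jacobian with respect to $(\psi_1,\dots,\psi_m,b,d)$;
3. $\gamma_1,\dots,\gamma_{m-1}$ are nonzero.

**Lemma 2.** *For a dense set of $\mu$ there is a marginal polygon with weights $w_k=1/n_k$, where the $n_k$ are positive integers.*

*Proof.* **Step 1: removing the weights.** The quantities

$$A_k^-=(P_k-P_{k-1})\cdot T_k,\qquad A_k^+=(P_{k+1}-P_k)\cdot T_k$$

are positive. With $G_k=\log(A_k^-/A_k^+)$, the equations $\nabla F=0$ become

$$G_k=\log(w_k/w_{k-1}). \tag{10}$$

A polygon is therefore critical for some positive weights exactly when

$$\sum_{k=1}^mG_k=0. \tag{11}$$

Let $M=(\partial G_k/\partial\psi_l)$. Each $\partial F/\partial\psi_k$ is a positive analytic multiple of the difference of the two sides of (10). Hence $\det H$ is a positive multiple of $\det M$ plus a combination of these differences. Conditions 1 and 2 may thus be checked on the system consisting of (10), $\Delta_m=\pi/2$ and $\det M=0$.

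The entries $M_{k,k+1}$ and $M_{k+1,k}$ are multiples of $\cos\Delta_k$, so a step of $\pi/2$ decouples its two ends. Call a vertex *square* if both adjacent steps equal $\pi/2$, and let a tilde denote a shift of the argument by $\pi/2$. At a square vertex $A_k^\pm=\tilde h\mp h'$, and so

$$G_k=g(\psi_k),\qquad M_{kk}=g'(\psi_k),\qquad g=2\operatorname{artanh}\chi,\qquad\chi=h'/\tilde h . \tag{12}$$

The function $g$ is odd and $\pi$-periodic.

**Step 2: a degenerate vertex.** On $0<\psi<\pi/2$ use the variable $x=h_0^2$, and note that $\tilde x=1+b^2-x$. We have $h'^2=\tilde x-b^2/x$, which gives

$$\frac{d(\chi^2)}{dx}=\frac{d\,(x^2-b^2)-b^2(x-\tilde x)/\sqrt{\tilde x}}{x^2(\sqrt{\tilde x}-d)^3}. \tag{13}$$

On $[\pi/4,\pi/2)$ the numerator is positive. At $\pi/4$ this holds because $x=\tilde x>b$. Beyond $\pi/4$ it follows from $x<\tilde x<1$, $d<1$ and the identity

$$b^2(\tilde x-x)-(b^2-x^2)=(x-b^2)^2 .$$

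On $(0,\pi/4)$ the numerator vanishes when

$$d=\frac{b^2(x-\tilde x)}{\sqrt{\tilde x}\,(x^2-b^2)}.$$

The right side runs from 0 to $b$ as $x$ runs from $(1+b^2)/2$ to 1. Its logarithmic derivative is

$$\frac{2(x\tilde x-b^2)}{(x-\tilde x)(x^2-b^2)}+\frac1{2\tilde x}>0 .$$

Thus $\chi$ has a unique critical point $\psi_*\in(0,\pi/4)$. It is analytic on the whole triangle $0<d<b<1$ and tends to 0 as $d\to b$. By the symmetries of $g$,

$$g'(\psi_*)=0,\qquad g'(\psi_*\pm\pi/2)\ne0,\qquad g'(\pi/4)=g'(3\pi/4)\ne0. \tag{14}$$

Also $\partial_d\chi=\chi/\tilde h$, so $\partial_d\chi'=-\chi\tilde h'/\tilde h^2\ne0$ at $\psi_*$. Therefore

$$(\partial_dg')(\psi_*)\ne0. \tag{15}$$

**Step 3: independence of the parameters.** We have $\chi=-(1-b^2)\sin\psi\cos\psi/(h_0\tilde h)$. At fixed $\psi\in(0,\pi/2)$, the gradient $\partial_\mu g$ is thus a nonzero multiple of $(-S(\psi),1)$, where

$$S(\psi)=(\tilde h_0-d)\Big(\frac{2b}{1-b^2}+\frac{b\sin^2\psi}{h_0^2}\Big)+\frac{b\cos^2\psi}{\tilde h_0}.$$

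The difference $S(\psi_*)-S(\pi/4)$ is analytic on the triangle. As $d\to b$ we have $S(\psi_*)\to1$, whereas $S(\pi/4)=O(b)$ for small $b$. So the difference is not identically zero. For an open dense set of $\mu$, it follows that

$$(\partial_\mu g)(\psi_*)\ \text{ and }\ (\partial_\mu g)(\pi/4)\ \text{ are linearly independent.} \tag{16}$$

Fix such a $\mu$ with $d<b^2$.

**Step 4: closing the polygon.** Take $\varphi<\pi/4<\varphi'$, both close to $\pi/4$, and an integer $j\ge1$. Form the polygon with the following angles, in this order:

$$\begin{aligned}
&\psi_*-\tfrac\pi2,\quad\psi_*,\quad\psi_*+\tfrac\pi2;\\
&\varphi+l\tfrac\pi2\quad(1\le l\le4j+1);\\
&\varphi'+l\tfrac\pi2\quad(4j+1\le l\le8j+2).
\end{aligned}$$

Repeat them with the shift $(4j+2)\pi$. All steps equal $\pi/2$, except the three that join the rows, which lie in $(0,\pi/2)$. So $M$ splits into the scalar blocks (12) and three $2\times2$ blocks.

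Let $D(\alpha,\beta)$ be the determinant of the block for a short step from $\alpha$ to $\beta$. It is analytic for $0<\beta-\alpha<\pi/2$. The two functions $G_k$ in this block have the form $\mp\log(\beta-\alpha)$ plus a function analytic across $\beta=\alpha$. Their sum is analytic and equals $g(\alpha)$ at $\beta=\alpha$. Adding the rows of the block gives

$$D(\alpha,\beta)=\frac{g'(\alpha)}{\beta-\alpha}+O(1). \tag{17}$$

First take $\varphi=\pi/4-\rho$ and $\varphi'=\pi/4+\rho$. The three determinants are

$$D(\psi_*+\tfrac\pi2,\ \varphi+\tfrac\pi2),\qquad D(\varphi+\tfrac\pi2,\ \varphi'+\tfrac\pi2),\qquad D(\varphi'+\pi,\ \psi_*+\tfrac{3\pi}2).$$

By (14) and (17), the second diverges as $\rho\to0$. The other two are analytic at $\rho=0$, and by the same formulas they are not identically zero. All three are therefore nonzero for small $\rho>0$. So are all the scalar blocks except the one at $\psi_*$.

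Next define

$$\Omega(\varphi)=\frac{(\partial_\mu g)(\varphi)}{g'(\varphi)}-\frac{(\partial_\mu g)(\varphi+\pi/2)}{g'(\varphi+\pi/2)}.$$

We have $\Omega(\pi/4)=2(\partial_\mu g)(\pi/4)/g'(\pi/4)$. By (16), $\Omega(\varphi)$ is independent of $(\partial_\mu g)(\psi_*)$ for small $\rho$.

Finally, $g+\tilde g$ is odd about $\pi/4$ and has nonzero derivative near that point. Fix a small $\rho$ with all these properties, and let $\varphi'$ vary. Condition (11) reads

$$2j\big[(g+\tilde g)(\varphi)+(g+\tilde g)(\varphi')\big]+C(\varphi,\varphi')=0,$$

where $C$ is analytic and independent of $j$. For large $j$ this has a simple root $\varphi'$, which tends to $\pi/4+\rho$. Fix $j$ so large that the preceding nonvanishing properties still hold at this root.

**Step 5: transversality.** Relabel the vertices cyclically so that side $m$ joins the square vertices $\varphi+\pi$ and $\varphi+3\pi/2$. Condition 1 now holds. To check condition 2, let $(\hat\psi,\hat\mu)$ lie in the kernel of the Jacobian. Denote the vertex $\psi_*$ by the index $*$.

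Equation (10) at $*$ gives $(\partial_\mu g)(\psi_*)\hat\mu=0$. At the two ends of side $m$ it gives $\hat\psi_k=-(\partial_\mu g)(\psi_k)\hat\mu/g'(\psi_k)$. The constraint $\Delta_m=\pi/2$ then gives $\Omega(\varphi)\hat\mu=0$. Hence $\hat\mu=0$.

All blocks other than $M_{**}$ are invertible, so $\hat\psi_k=0$ for $k\ne *$. The row and column $*$ of $M$ vanish. The variation of $\det M$ is therefore a nonzero multiple of $(\partial^2G_*/\partial\psi_*^2)\,\hat\psi_*$.

The two neighbors of this vertex are antipodal points $\pm P_+$. Keeping them fixed,

$$\tanh(G_*/2)=\frac{h'(\psi)}{P_+\cdot T(\psi)}.$$

The denominator is minus its own second derivative. So at the critical point the second derivative of the quotient is $(h'''+h')/\tilde h=r'/\tilde h$. This is nonzero, because $\psi_*$ is not a multiple of $\pi/2$. Thus $\hat\psi_*=0$, and condition 2 holds.

**Step 6: coupling the vertices.** Shorten every step of length $\pi/2$, except $\Delta_m$, to $\pi/2-\xi$. Keep the vertex $\psi_*$ and the first vertex of each of the other two rows in place, so that the three short steps absorb the change.

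We restore (11) and $\det M=0$ by adjusting $(\varphi',d)$. At $\xi=0$ we have $\partial_{\varphi'}\sum G_k\ne0$ and $\partial_{\varphi'}\det M=0$. By (15), $\partial_d\det M\neq0$. The implicit function theorem therefore applies. For small $\xi>0$, condition 2 persists and condition 3 holds.

By condition 2, the marginal polygon continues to all nearby weights, with a small change of $\mu$. Choose the weights rational and multiply them by a common factor to get $w_k=1/n_k$. All changes of $\mu$ can be made arbitrarily small. ∎

### From polygons to stable orbits

**Lemma 3.** *Suppose $\mu_0$ has a marginal polygon with weights $1/n_k$. For every large integer $N$ there is a parameter $\mu_N=\mu_0+O(1/N)$ at which the billiard has a twist orbit with flight times $2\pi Nn_k+O(1)$.*

*Proof.* **Step 1: the action.** Let $t(\psi)$ be the time at which the center passes through $E(\psi)$, with $t(\psi+2\pi)=t(\psi)+2\pi$. Near the envelope, parametrize $\Sigma$ by $(\psi,\sigma)$:

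$$t=t(\psi+d\,\sigma),\qquad q=E(\psi+d\,\sigma)-d\,\nu\big(\psi+r_0(\psi)\sigma\big).$$

These are coordinates because $r_0\ne d$. The terms of $q$ linear in $\sigma$ cancel, and

$$q=P(\psi)+\sigma^2Q(\psi,\sigma),\qquad 2Q(\psi,0)\cdot\nu=d\,r_0\,r>0 .$$

Insert $Nn_k$ extra revolutions of the disk into flight $k$, and put $\delta=1/(2\pi N)$. The action over one period, divided by $\delta$, is

$$W=\sum_{k=1}^m\frac{|q_{k+1}-q_k|^2}{2\big[n_k+\delta\,(t_{k+1}-t_k)\big]},\qquad t_k=t(\psi_k+d\,\sigma_k). \tag{18}$$

It is analytic in all variables, including $\delta$ near 0. At $\delta=0$,

$$W=F+\frac12\sum_k\Lambda_k\sigma_k^2+O(|\sigma|^3),\qquad\Lambda_k=2Q(\psi_k,0)\cdot(V_{k-1}-V_k).$$

At the marginal polygon, every $\Lambda_k$ is positive.

**Step 2: prescribing the multipliers.** Let $\mathcal H(\lambda)$ be the Hessian of $W$ with its $2\times2$ corner blocks $(m,1)$ and $(1,m)$ multiplied by $\lambda$ and $\lambda^{-1}$. At an admissible orbit, its null vectors are the Jacobi fields with multiplier $\lambda$. Its determinant is a Laurent polynomial of degree at most two. By transposition, it is invariant under $\lambda\mapsto1/\lambda$. Hence

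$$\det\mathcal H(\lambda)=a_2y^2+a_1y+a_0,\qquad y=\lambda+\lambda^{-1},$$

with real analytic coefficients. For $\delta=0$ and $\sigma=0$, the $\psi$ and $\sigma$ variables separate, and

$$\det\mathcal H(\lambda)=\Big(\prod_k\Lambda_k\Big)\Big[\det H+(-1)^{m-1}\gamma_1\cdots\gamma_m\,(y-2)\Big]. \tag{19}$$

Given distinct $y_1,y_2\in(-2,2)$, consider the following $2m+2$ equations for $(\psi,\sigma,\mu)$:

$$\nabla W=0,\qquad a_1+(y_1+y_2)a_2=0,\qquad a_0-y_1y_2a_2=0. \tag{20}$$

At $\delta=0$ they are solved by the marginal polygon with $\sigma=0$, and their Jacobian there is invertible. Indeed, the linearized equations $\partial_\sigma W=0$ force $\hat\sigma=0$. On $\sigma=0$ we have $a_2=0$. By (19) and condition 3, the remaining equations are then equivalent to those in conditions 1 and 2.

So (20) has a solution that is analytic in $(\delta,y_1,y_2)$ and lies within $O(\delta)$ of the marginal one. Along it,

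$$\det\mathcal H(\lambda)=a_2(y-y_1)(y-y_2). \tag{21}$$

**Step 3: admissibility.** Let $\delta=1/(2\pi N)$ be small, and let $X(t)$ be the broken line given by this solution. Its collision points are $P(\psi_k)+O(\delta^2)$, and its velocities are $\delta V_k+O(\delta^2)$. The velocity changes at each vertex, so the reflection law holds there.

Put $f(t)=|X(t)-X_d(t)|^2-d^2$. At collision $k$ the outer normal of the disk is $-\nu_k+O(\delta)$. By the reflection law, the one-sided derivatives of $f$ satisfy

$$f'_+=-f'_-=d\,\delta\,\big[(V_{k-1}-V_k)\cdot\nu_k+O(\delta)\big]>0 .$$

Moreover $f''=2|\dot X-\dot X_d|^2-2(X-X_d)\cdot\ddot X_d$. As $\delta\to0$, its values at the collision tend to $2|\dot X_d|^2(1-d/r_0)>0$. Thus $f$ is convex, and hence positive, for a time $t_\circ$ on each side of the collision, with $t_\circ$ independent of $\delta$.

At the ends of these two intervals the particle is at

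$$P(\psi_k)+\delta t_\circ V_k+O(\delta^2)\qquad\text{and}\qquad P(\psi_k)-\delta t_\circ V_{k-1}+O(\delta^2).$$

Both points are interior to $\Gamma$. By convexity, so is the rest of each flight. The orbit is therefore admissible.

An admissible orbit has at most four multipliers, so (21) does not vanish identically. Its multipliers are thus exactly the four roots of $\lambda+\lambda^{-1}=y_1$ and $\lambda+\lambda^{-1}=y_2$.

**Step 4: twist.** Take $\lambda$ on the unit circle, not a root of unity, and set $y_1=\lambda+\lambda^{-1}$, $y_2=\lambda^2+\lambda^{-2}$. Since $\gamma_m=0$, both $\mathcal H(\lambda)$ and $\mathcal H(\lambda^{-2})$ tend to $H\oplus\operatorname{diag}(\Lambda_k)$ as $\delta\to0$.

Here $H$ is a singular tridiagonal matrix with nonzero off-diagonal entries. Its kernel is spanned by one real vector $u$, and the three-term recurrence shows that $u_1u_m\ne0$. Suitably normalized, both Jacobi fields in (4) therefore tend to $(u,0)$ on the vertices $1,\dots,m$.

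Compute (4) for the scaled action (18), and let $\delta\to0$. Sides $1,\dots,m-1$ contribute terms independent of $\lambda$. On side $m$, the fields are $U=(u_m,\lambda u_1)$ and $U'=(u_m,\lambda^{-2}u_1)$. The limit is

$$\mathcal K_0(\lambda)=\text{const}+\frac{\partial\gamma_m}{\partial\psi_m}u_m^2u_1\,(2\lambda+\lambda^{-2})+\frac{\partial\gamma_m}{\partial\psi_{m+1}}u_mu_1^2\,(\lambda^2+2\lambda^{-1}).$$

By (9), $\partial\gamma_m/\partial\psi_m=-w_mr_mr_{m+1}\ne0$. So $\mathcal K_0$ is a nonzero Laurent polynomial, and we may choose $\lambda$ outside its finitely many zeros. Then $\mathcal K\ne0$ for all large $N$.

Fix such an $N$ and vary $y_2$ slightly, keeping $y_1$ fixed. This breaks the third-order resonance and creates no other resonance of order at most four. By Lemma 1, the resulting orbit is a twist orbit. ∎

### End of the proof

Let $\mathcal O_l\subset\Pi$ be the set of parameters that have a twist orbit with all flight times greater than $l$. This set is open because twist orbits persist. It is dense by Lemmas 2 and 3. The set $\mathcal O_1$ gives part (b). By Baire's theorem, $\bigcap_l\mathcal O_l$ is a dense $G_\delta$, which gives part (c). The union of $\mathcal O_1$ with the neighborhoods from part (a) is the open dense set of the Theorem. ∎

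## V. Conclusions and outlook

A single repelling disk on a Kepler ellipse confines a set of particles of positive measure forever, for an open dense set of parameters. These include eccentricities arbitrarily close to 1. The particles lie on invariant tori, so Arnold diffusion cannot remove them.

The two constructions give different patterns. At small eccentricity the tori lie along the ring of [4]. For the slow orbits, every shift of time by a multiple of $2\pi$ gives another trapped orbit. A snapshot therefore contains clumps strung along a polygon inscribed in $\Gamma$, with spacing $O(1/N)$. Section IV uses only the shape of the ellipse and the analyticity and nonzero speed of the motion, so its conclusions also hold for other such periodic time laws.

We have not estimated the size of the neighborhoods in part (a), so the particular value $\varepsilon=0.00165$ is not certified. Nor do we address the gaps studied in [4,6–8]. The parameter windows of Section IV may be extremely small, and we do not know whether trapping of positive measure occurs for almost every $(\varepsilon,d)$. The corresponding question for a gravitating shepherd is not treated here.
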